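\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Double planes and nearly cuspidal curves]
{Double planes, Jacobian syzygies, and nearly cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dimca and Sticlaru proved that a rational nearly cuspidal plane curve of even degree is free, nearly free or plus-one generated. We give a short proof, by estimating in two ways the second Betti number of the double plane branched along the curve. Only textbook results are used. In particular, Walther's inequality, the Milnor fiber and mixed Hodge theory are not needed. The proof applies to every reduced curve of even degree whose first Betti number is at most one.
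\end{abstract}

\maketitle

\section{Introduction}

Let $C:f=0$ be a reduced curve of degree $d\geq 2$ in $\PP^2$, where $f$ is a homogeneous element of $S=\C[x,y,z]$. The Jacobian syzygies of $f$ form the graded $S$-module
$$AR(f)=\{(a,b,c)\in S^3 \ : \ af_x+bf_y+cf_z=0\}.$$
The degrees $d_1\leq \cdots\leq d_s$ of its minimal homogeneous generators are the {\it exponents} of $C$, and we write $r=d_1$. The curve is {\it free} if $AR(f)$ is a free module. It is {\it plus-one generated} if $s=3$ and $d_1+d_2=d$, and {\it nearly free} if in addition $d_2=d_3$. For these notions see \cite{Abe,DS1,DS2}.

An irreducible curve is {\it cuspidal} if it has a single branch at each point. It is {\it nearly cuspidal} if it has two branches at one point and a single branch at every other point. The purpose of this note is to give a simple proof of the following result, which is \cite[Theorem 1.3]{DS2}.

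\begin{thm}[Dimca--Sticlaru]
\label{thmMAIN}
Every rational nearly cuspidal plane curve of even degree is free, nearly free or plus-one generated.
\end{thm}

The original proof goes through the Jacobian module $N(f)$, the quotient of the saturation of the ideal $(f_x,f_y,f_z)$ by this ideal, and through the invariant $\nu(C)=\max_j\dim N(f)_j$. It has four ingredients.
\begin{enumerate}
\item Walther's inequality \cite[Theorem 4.3]{Wa}, which bounds $N(f)$ in terms of the mixed Hodge structure of the Milnor fiber $F:f=1$. A second proof of it is due to M. Saito, see the introduction of \cite{DS4}.
\item The vanishing of the monodromy eigenspace $H^1(F,\C)_{-1}$, which for irreducible curves goes back to Zariski \cite{Za}.
\item The Lefschetz property of $N(f)$, due to Dimca and Popescu \cite{DP}.
\item The classification of the curves with $\nu(C)=2$ in \cite[Theorem 3.11]{DS2}, a case analysis based on the resolution of $N(f)$ found by Hassanzadeh and Simis \cite{HS}.
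\end{enumerate}
The first three give $\nu(C)\leq 2$, following the treatment of cuspidal curves in \cite{DS1}. Recently X. Zhang \cite{Zh} proved that $\nu(C)\leq\chi(\PP^2\setminus C)$ for irreducible curves of any degree. His argument also takes (1), (2) and (3) as input.

Our proof uses none of these four results. All that it requires of $C$, besides the parity of $d$, is a bound on the first Betti number $b_1(C)$. It therefore gives the following statement, in which $C$ may be reducible.

\begin{thm}
\label{thmB}
Let $C$ be a reduced plane curve of even degree $d$ with $b_1(C)\leq 1$. Then $C$ is free, or nearly free with exponents $(r,d-r,d-r)$, or plus-one generated with exponents $(r,d-r,d-r+1)$. The last case does not occur when $b_1(C)=0$.
\end{thm}

Write $d=2m$, and let $E$ be the vector bundle on $\PP^2$ associated with $AR(f)$. In the second section we show, by a dimension count, that it is enough to bound the single number $h^1(E(m-2))$. In the third section we consider the double plane $X:w^2=f$, with its sheaf $\Omega_X^{[1]}$ of reflexive $1$-forms, and prove that
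\begin{equation}
\label{chain}
1+h^1(E(m-2))\ =\ h^1(X,\Omega_X^{[1]})\ \leq\ b_2(X)\ \leq\ 2+b_1(C).
\end{equation}
Beyond basic sheaf cohomology and algebraic topology, we use only the resolution of surface singularities and the Hodge decomposition of smooth projective varieties. In the last section we deduce the two theorems and show that their hypotheses are sharp. The origins of the individual steps are described in Remarks \ref{rk1} and \ref{rk2}.

\section{A result involving the Bourbaki ideal}

Let $\OO=\OO_{\PP^2}$, and let $E$ be the kernel of the morphism
$$(f_x,f_y,f_z):\OO^3\to\OO(d-1),$$
so that $H^0(E(j))=AR(f)_j$ for all $j$. The sheaf $E$ is reflexive of rank two on a smooth surface, hence locally free. The morphism is onto outside the finite set $\Sing C$, so $\det E=\OO(1-d)$.

Choose a nonzero syzygy $\rho$ of the least degree $r$. As a section of $E(r)$ it does not vanish along a curve, since otherwise we could divide it by an equation of that curve. Its zero scheme $Z$ is thus finite, possibly empty, and the Koszul complex of $\rho$ gives the exact sequence
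\begin{equation}
\label{B1}
0\to\OO(-r)\to E\to\I_Z(r+1-d)\to 0.
\end{equation}
Let $I\subset S$ be the saturated ideal of $Z$, known as the {\it Bourbaki ideal}. Line bundles on $\PP^2$ have no $H^1$, so we also have the exact sequence
\begin{equation}
\label{B2}
0\to S(-r)\to AR(f)\to I(r+1-d)\to 0.
\end{equation}

\begin{prop}
\label{propA}
Suppose that $d=2m$ and that $n=h^1(E(m-2))$ is at most $2$. Then either $C$ is free, or its exponents are $(r,d-r,d-r+\delta-1)$ for some integer $\delta$ with $1\leq\delta\leq n$.
\end{prop}

\proof
Let $\delta$ be the length of $Z$ and set $k=r-m$. The sequence defining $\OO_Z$, and the sequence \eqref{B1} twisted by $m-2$, give exact sequences
$$S_{k-1}\to H^0(\OO_Z(k-1))\to H^1(\I_Z(k-1)),$$
$$H^1(E(m-2))\to H^1(\I_Z(k-1))\to H^2(\OO(-k-2)).$$
The last space is dual to $S_{k-1}$. Hence
\begin{equation}
\label{count}
\delta\leq n+2\dim S_{k-1}.
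\end{equation}
Assume that $k\geq 1$. Since $AR(f)_{r-1}=0$, the sequence \eqref{B2} gives $I_{2k}=0$, and so $\delta\geq\dim S_{2k}$. Then \eqref{count} yields
$$n\geq (k+1)(2k+1)-k(k+1)=(k+1)^2\geq 4,$$
a contradiction. Therefore $k\leq 0$. This means that $r\leq d-r$, and \eqref{count} becomes $\delta\leq n\leq 2$.

If $\delta=0$, then $I=S$, the sequence \eqref{B2} splits, and $C$ is free. If $\delta$ is $1$ or $2$, then $Z$ lies on a line $\ell=0$, and is cut out on this line by a form $q$ of degree $\delta$. So $\ell$ and $q$ generate $I$ minimally. By \eqref{B2}, the module $AR(f)$ is generated by $\rho$ and by lifts of $\ell$ and $q$, whose degrees are
$$r\ \leq\ d-r\ \leq\ d-r+\delta-1.$$
These generators are minimal, because $\ell,q$ are minimal generators of $I$ and $\rho$, having the least degree, is not in $(x,y,z)AR(f)$.
\endproof

\begin{rk}
\label{rk1}
The sequences \eqref{B1} and \eqref{B2} are standard in this subject, see \cite{DS2,DS3}, and the proof above follows the vector bundle approach of Ellia. The estimate $\delta\geq\dim S_{2r-d}$ and the lifting of the generators of $I$ appear in \cite[Section 2]{E1}. The link between plus-one generated curves and collinear schemes $Z$ is noted in \cite[Section 4]{E2}. Ellia also has a vector bundle counterpart of the classification (4), see \cite[Example 3.12]{DS2}. For the comparison of $\delta$ with the cohomology of $E$ when $2r<d$, see \cite{DS3} and \cite[Section 2]{Zh}.
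\end{rk}

\section{Results involving the double plane}

In this section $C$ is any reduced curve of even degree $d=2m$. Let $X$ be the surface $w^2=f$ in the total space of the line bundle $\OO(m)$, and let $p:X\to\PP^2$ be the projection. This is a finite double cover branched along $C$, with involution $\iota:w\mapsto -w$. The singular set $\Sigma=p^{-1}(\Sing C)$ of the hypersurface $X$ is finite, so $X$ is a normal projective surface.

We denote by $\Omega_X^{[1]}$ the direct image on $X$ of the sheaf $\Omega^1_{X\setminus\Sigma}$. It is the double dual of $\Omega^1_X$, and in particular it is coherent. The next three propositions are the three steps in \eqref{chain}.

\begin{prop}
\label{propB}
One has $p_*\Omega_X^{[1]}\simeq\Omega^1_{\PP^2}\oplus E(m-2)$. In particular,
$$h^1(X,\Omega_X^{[1]})=1+h^1(E(m-2)).$$
\end{prop}

\proof
Each of the two sheaves is the direct image of its restriction to $\PP^2\setminus\Sing C$, the first by definition and the second because it is locally free. So it is enough to work over this open set.

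We split $p_*\Omega_X^{[1]}$ into its invariant and anti-invariant parts under $\iota$. Outside $C$ the map $p$ is \'etale, so the invariant part is $\Omega^1_{\PP^2}$, and multiplication by $w$ identifies the anti-invariant part with $\Omega^1_{\PP^2}(m)$. Near a smooth point of $C$, trivialize $\OO(m)$ and take local coordinates $u,t$ with $t=f$. Then $u,w$ are local coordinates on $X$, with $w^2=t$, and $p_*\Omega_X^{[1]}$ has the $\OO$-basis
$$du,\qquad 2w\,dw=dt,\qquad w\,du=\frac{t\,du}{w},\qquad 2\,dw=\frac{dt}{w}.$$
Thus the invariant part is again $\Omega^1_{\PP^2}$, and the anti-invariant part becomes the subsheaf of $\Omega^1_{\PP^2}(m)$ generated by $t\,du$ and $dt$.

Contraction with $2$-forms gives $\Omega^1_{\PP^2}\simeq T_{\PP^2}(-3)$. Up to units, it matches $t\,du$ and $dt$ with $t\,\partial_t$ and $\partial_u$, which generate the sheaf $T\langle C\rangle$ of vector fields tangent to $C$. So the anti-invariant part is $T\langle C\rangle(m-3)$.

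It remains to recall why $T\langle C\rangle\simeq E(1)$. A local vector field on $\PP^2$ is given by $\theta=a\partial_x+b\partial_y+c\partial_z$, with $a,b,c$ local sections of $\OO(1)$, modulo multiples of the Euler field $\theta_0$. It is tangent to $C$ exactly when $\theta(f)=gf$ for a regular function $g$. In that case $\theta-(g/d)\theta_0$ is its only representative which kills $f$.

The last claim follows since $p$ is finite and $h^1(\Omega^1_{\PP^2})=1$.
\endproof

For a smooth projective variety $Y$, the Hodge decomposition identifies $H^1(Y,\Omega^1_Y)$ with a subspace of $H^2(Y,\C)$, and this identification commutes with pull-back by morphisms of such varieties, see \cite[Chapters 6 and 7]{V}. This is all the Hodge theory that we need.

\begin{prop}
\label{propC}
One has $h^1(X,\Omega_X^{[1]})\leq b_2(X)$.
\end{prop}

\proof
Let $\pi:Y\to X$ be a projective resolution which is an isomorphism over $X\setminus\Sigma$, and such that the irreducible components $D_i$ of the curve $D=\pi^{-1}(\Sigma)$ are smooth. The sheaf $\pi_*\Omega^1_Y$ is a subsheaf of $\Omega_X^{[1]}$. The quotient is supported on the finite set $\Sigma$, so it has no $H^1$. Hence the space $W=H^1(X,\pi_*\Omega^1_Y)$ maps onto $H^1(X,\Omega_X^{[1]})$, and it suffices to show that $\dim W\leq b_2(X)$.

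The Leray exact sequence
$$0\to W\to H^1(Y,\Omega^1_Y)\to H^0(X,R^1\pi_*\Omega^1_Y)$$
identifies $W$ with the space of classes in $H^1(Y,\Omega^1_Y)$ which vanish on a neighborhood of each fiber of $\pi$. Such a class pulls back to zero in every $H^1(D_i,\Omega^1_{D_i})$. By the Hodge decomposition, $W$ therefore embeds in the kernel of the restriction map
$$H^2(Y,\C)\to H^2(D,\C)=\bigoplus_i H^2(D_i,\C).$$
This kernel is the image of $H^2(Y,D;\C)$. Collapsing $D$ in $Y$ gives the same space as collapsing $\Sigma$ in $X$, and $\Sigma$ is finite. So
$$H^2(Y,D;\C)\simeq H^2(X,\Sigma;\C)\simeq H^2(X,\C),$$
and $\dim W\leq b_2(X)$.
\endproof

\begin{prop}
\label{propD}
One has $b_2(X)\leq 2+b_1(C)$.
\end{prop}

\proof
In this proof, chains and homology have coefficients in $\F_2$. Triangulate $\PP^2$ with $C$ as a subcomplex, and lift the simplices to $X$. A simplex in $C$ has one lift, and any other simplex has two. The kernel of $p_*$ on chains is spanned by the sums of these pairs of lifts. So we have an exact sequence of chain complexes
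$$0\to \mathcal C_*(\PP^2,C)\to \mathcal C_*(X)\xrightarrow{\ p_*\ } \mathcal C_*(\PP^2)\to 0,$$
where the first map sends a simplex with lift $\sigma$ to $\sigma+\iota\sigma$. This sequence and that of the pair $(\PP^2,C)$ give exact sequences
$$H_2(\PP^2,C)\to H_2(X)\to H_2(\PP^2),\qquad H_2(\PP^2)\to H_2(\PP^2,C)\to H_1(C).$$
As $\dim H_2(\PP^2)=1$, we get $\dim H_2(X)\leq 2+\dim H_1(C)$.

By the universal coefficient theorem, $b_2(X)\leq\dim H_2(X)$. The curve $C$ is obtained from its normalization, a union of closed orientable surfaces, by identifying finitely many points. Its integral homology is therefore torsion free, and $\dim H_1(C)=b_1(C)$.
\endproof

\begin{rk}
\label{rk2}
(i) Away from $\Sing C$, Proposition \ref{propB} is the usual splitting of differential forms on a cyclic cover, see \cite[Lemma 3.16]{EV}. In the local setting, the surface $w^2=f$ was used by Almir\'on \cite{Al} to bound the Tjurina number of a plane curve singularity.

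\medskip

\noindent (ii) Proposition \ref{propC} takes the place of Walther's inequality. The idea of bounding the Jacobian module by Hodge theory on a resolution is Walther's \cite{Wa}. Working on the compact surface $X$ lets us carry it out with regular $1$-forms and the classical Hodge decomposition. The proof is valid for every normal projective surface, and the statement may well be known to specialists.

\medskip

\noindent (iii) The sequence of chain complexes in the proof of Proposition \ref{propD} is the Smith sequence of the involution $\iota$, see \cite[Chapter III]{Br}. Reduction modulo a prime is a known way to bound twisted Betti numbers \cite{CO,PS}, and it can be used to recover Zariski's vanishing, see \cite[Remark 12]{CM}.
\end{rk}

\section{The application to nearly cuspidal rational curves, and examples}

\begin{proof}[Proof of Theorem \ref{thmB}]
Propositions \ref{propB}, \ref{propC} and \ref{propD} give \eqref{chain}, and hence
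\begin{equation}
\label{bound}
h^1(E(m-2))\leq 1+b_1(C).
\end{equation}
When $b_1(C)\leq 1$, Proposition \ref{propA} applies. If $C$ is not free, its exponents are $(r,d-r,d-r+\delta-1)$ with $1\leq\delta\leq 1+b_1(C)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMAIN}]
The normalization $\PP^1\to C$ of a rational nearly cuspidal curve identifies two points and is otherwise one-to-one. So $C$ has the homotopy type of the wedge of a sphere and a circle. Thus $b_1(C)=1$, and Theorem \ref{thmB} applies.
\end{proof}

\begin{rk}
A rational cuspidal curve has $b_1(C)=0$. So Theorem \ref{thmB} also contains the result of \cite{DS1} that such a curve is free or nearly free when its degree is even. Moreover, one has $h^1(E(m-2))=\dim N(f)_{3m-3}=\nu(C)$ by \cite{Se} and \cite{DP}. Hence \eqref{bound} says that $\nu(C)\leq 1+b_1(C)$ for every reduced curve of even degree. For irreducible $C$ the right hand side is $\chi(\PP^2\setminus C)$, and we recover the even degree case of the inequality in \cite{Zh}. We do not treat the odd degree case, which is the main contribution of that paper.
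\end{rk}

\begin{ex}
The following curves show that the results above are sharp. They play no role in the proofs.

\medskip

\noindent (i) The lima\c con $(x^2+y^2-2xz)^2=(x^2+y^2)z^2$ is a rational quartic with one node and two cusps. Its exponents are $(2,2,3)$, see \cite[Example 4.1]{DS2}. Here $\delta=2$ and $b_1(C)=1$, so both inequalities in \eqref{chain} are equalities.

\medskip

\noindent (ii) A nodal cubic is rational and nearly cuspidal, with exponents $(2,2,2,2)$, see \cite[Section 1]{DS2}. So neither theorem extends to odd degrees.

\medskip

\noindent (iii) The rational quartic $(x+y)^2z^2+x^2yz+x^2y^2=0$ has two nodes and one ordinary cusp. Thus $b_1(C)=2$, and the total Tjurina number is $4$. For a free quartic this number is at least $7$, and for a plus-one generated quartic it is at least $5$, by \cite[Proposition 2.1 and Theorem 2.4]{DS2}. So the bound on $b_1(C)$ in Theorem \ref{thmB} cannot be relaxed.
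\end{ex}

\end{document}
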